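\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}

\title{Total positivity and the free energy of an integrable\\ 3D lattice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangazeev, Bazhanov and Sergeev found a solution of the tetrahedron equation with non-negative entries. We show that each block of this solution is strictly totally positive, and we bound its entries from both sides with optimal constants. These bounds allow us to settle the convergence of the restricted partition function of the model and to calculate its free energy. The latter is finite only if the total spin of a layer is at most of the order of the square root of its area. On the $L\times L\times L$ torus, with fugacities below one, the full partition function converges precisely when the regularisation parameter satisfies $\mu\ge\max(1,L/3)$. For arbitrary side lengths the threshold is located to within $2/3$.
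\end{abstract}

\section{Introduction}

Solutions of the \emph{tetrahedron equation} \cite{Z} give rise to three-dimensional lattice models with commuting layer-to-layer transfer matrices \cite{BS82}. The early examples \cite{Z,Bax,BB} have negative or complex weights. Negative weights also occur in the $q$-oscillator solution \cite{BS06,BMS}, which coincides \cite{KO} with the intertwiner of Kapranov and Voevodsky \cite{KV}.

Mangazeev, Bazhanov and Sergeev \cite{MBS} proved that, in another Fock representation, all entries of the $q$-oscillator $R$-matrix are non-negative for $0<q<1$. Their weights were later used to obtain positive higher-spin $R$-matrices \cite{M} and a stochastic solution of a dynamical tetrahedron equation \cite{ABB}. The theorem of \cite{MBS} controls the sign of the weights but not their size. The size matters, because the spins are unbounded and the weights grow very fast. For this reason a regularising factor $q^{\mu U}$ was inserted in \cite{MBS}, and the sum over states was first restricted to a fixed total spin $\I$ on the vertical edges of a layer. The convergence of this restricted sum $\Z_\I$ at $\mu=1$ was suggested but not proved. The convergence of the full sum $\Z$ was left open, and the free energy was not calculated. We are not aware of later work on these questions.

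In this paper we strengthen the positivity theorem in two ways. First, \emph{all minors} of each block of the $R$-matrix are strictly positive. Second, each allowed entry equals an explicit power of $q$ times a factor between $(q^2;q^2)_{n_2}$ and $1/(q^2;q^2)_{n_2}$, and neither bound can be improved. The second statement reduces the questions above to inequalities between two quadratic forms in the spins. For the periodic $L\times M\times N$ lattice we obtain the following results.
\begin{itemize}
\item $\Z_\I$ converges if and only if $\mu\ge1$ and both horizontal fugacities are less than one. This includes the case suggested in \cite{MBS}.
\item For fugacities less than one, $\Z$ converges if and only if $\mu\ge\mu_c(L,M,N)$. Put $\sigma=1/L+1/M+1/N$. Then $\mu_c=\max(1,1/\sigma)$ if $\sigma\ge1$ or $L=M=N$, and $1/\sigma\le\mu_c\le1/\sigma+2/3$ otherwise. In particular, no fixed $\mu$ regularises all lattices.
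\item If $L,M,N\to\infty$ and $\I^2/(MN)\to\theta\in[0,\infty]$, then
\[
\frac{\log\Z_\I}{LMN}\ \longrightarrow\ \frac{\theta}{4\mu}\,\log q^{-1}.
\]
Thus the model has no thermodynamic limit at a positive density of spins.
\end{itemize}

Sect.~2 contains the positivity theorem. The two quadratic forms are compared in Sect.~3. Convergence is treated in Sect.~4 and the free energy in Sect.~5.

\section{A totally positive solution to the tetrahedron equation}

\subsection{Matrix elements}

Throughout, $0<q<1$, $t=q^2$ and
\[
(z)_n=\prod_{s=0}^{n-1}(1-zt^s),\qquad \qb ns=\frac{(t)_n}{(t)_s(t)_{n-s}}\quad(0\le s\le n),
\]
with $\qb ns=0$ for other $s$. We need three standard identities \cite{GR},
\begin{equation}\label{std}
(z)_n=\sum_s(-z)^s t^{s(s-1)/2}\qb ns,\qquad
\frac1{(z)_{n+1}}=\sum_{r\ge0}\qb{n+r}{r}z^r,\qquad
\sum_s\qb ns z^s(z)_{n-s}=1 .
\end{equation}
Six non-negative integers $n_i,n_i'$ are \emph{allowed} if
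\begin{equation}\label{cons}
n_1+n_2=n_1'+n_2',\qquad n_2+n_3=n_2'+n_3'.
\end{equation}
The solution of the tetrahedron equation found in \cite{MBS} vanishes on all other indices, and on allowed ones it is
\begin{equation}\label{R}
R_{n_1,n_2,n_3}^{n_1',n_2',n_3'}=q^{n_2(n_2+1)-(n_2-n_1')(n_2-n_3')}
\sum_{r=0}^{n_2}\frac{(t^{-n_1'})_{n_2-r}}{(t)_{n_2-r}}\,\frac{(t^{1+n_1})_r}{(t)_r}\;t^{-r(n_3+n_1'+1)} .
\end{equation}
It splits into finite square \emph{blocks}. A block has fixed $A=n_1+n_2$ and $B=n_2+n_3$, and its rows and columns are labelled by $x=n_2$ and $y=n_2'$, where $0\le x,y\le\min(A,B)$.

Define the normalised weight $W$ by
\begin{equation}\label{W}
R_{n_1,n_2,n_3}^{n_1',n_2',n_3'}=q^{-n_2-n_1n_2-n_2n_3-n_1'n_3'}\;W .
\end{equation}
Put $r=n_2-s$ in \eqref{R}, and use $(t^{-n})_s/(t)_s=(-1)^st^{s(s-1)/2-ns}\qb ns$ and $n_3'-n_1'=n_3-n_1$. With the first two identities in \eqref{std} this gives
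\begin{equation}\label{gen}
W=\sum_{s=0}^{n_2}(-t^{n_3+1})^s\,t^{s(s-1)/2}\qb{n_1'}{s}\qb{n_1+n_2-s}{n_1}
=[X^{n_2}]\,\frac{(Xt^{n_3+1})_{n_1'}}{(X)_{n_1+1}},
\end{equation}
where $[X^n]$ extracts a coefficient. Generating functions of this kind are known for the $q$-oscillator solution, see \cite{K}. Note that
\begin{equation}\label{triv}
W=1\qquad\text{if }n_1=n_1'=0 .
\end{equation}

\subsection{Gauss decomposition and positivity}

The sum \eqref{gen} is alternating, so we first rearrange it. Take the third identity in \eqref{std} with $n=n_2'$ and $z=Xt^{n_1'+n_3+1}$, and multiply it by $(Xt^{n_3+1})_{n_1'}$:
\[
(Xt^{n_3+1})_{n_1'}=\sum_s\qb{n_2'}{s}X^s\,t^{s(n_1'+n_3+1)}\,(Xt^{n_3+1})_{n_1+n_2-s}.
\]
Since $\qb{n_1+r}{s}\qb{n_1+r-s}{n_1}=\qb{n_1+r}{r}\qb rs$, the first two identities also give
\[
[X^r]\,\frac{(Xt^{n_3+1})_{n_1+r}}{(X)_{n_1+1}}=\qb{n_1+r}{r}(t^{n_3+1})_r .
\]
Substituting both formulae into \eqref{gen}, we obtain a sum of positive terms,
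\begin{equation}\label{pos}
W=\sum_{s=0}^{\min(n_2,n_2')}\qb{n_2'}{s}\,t^{s(n_1'+n_3+1)}\,
\frac{(t^{n_1+1})_{n_2-s}\,(t^{n_3+1})_{n_2-s}}{(t)_{n_2-s}} .
\end{equation}
Within a block it reads
\begin{equation}\label{LDU}
W_{xy}=F_x\sum_{s=0}^{\min(A,B)}\Pi_{xs}\,G_s\,\Pi_{ys},\qquad \Pi_{xs}=t^{-s(x-s)}\qb xs,
\end{equation}
where
\[
F_x=\frac1{(t)_x(t)_{A-x}(t)_{B-x}}>0,\qquad G_s=t^{s(A+B+1-2s)}(t)_s(t)_{A-s}(t)_{B-s}>0 .
\]
Up to a row factor, this sum is an affine $q$-Krawtchouk polynomial \cite{KS}. The idea of reading such series as triangular factorisations appears in \cite{KoOn}. We can now state the improved positivity theorem.

\begin{theorem}\label{T1}
Let $0<q<1$.
\begin{itemize}
\item[\rm(i)] Every minor of every block of the $R$-matrix is strictly positive.
\item[\rm(ii)] For all allowed indices,
\[
(q^2;q^2)_{n_2}\ \le\ q^{\,n_2+n_1n_2+n_2n_3+n_1'n_3'}\,R_{n_1,n_2,n_3}^{n_1',n_2',n_3'}\ \le\ \frac1{(q^2;q^2)_{n_2}},
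\]
where $(q^2;q^2)_n=(t)_n$. Both bounds are best possible for every $n_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The power of $q$ in \eqref{W} is a row factor times a column factor, so it suffices to consider $W$. The entry $\Pi_{xs}$ is the Gaussian binomial coefficient in base $1/t$. Hence $\Pi_{x+1,s}=\Pi_{x,s-1}+t^{-s}\Pi_{xs}$, and $\Pi_{xs}$ counts paths from $(-x,0)$ to $(0,s)$ whose steps are $(1,1)$, of weight $1$, and $(1,0)$, of weight $t^{-h}$ at height $h$. Disjoint paths must join sources to sinks in order. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, all minors of $\Pi$ are therefore non-negative.

Moreover, $\Pi_{xs}$ is a polynomial of degree $s$ in $t^{-x}$ with positive leading coefficient. So the minor with rows $x_1<\dots<x_r$ and columns $0,\dots,r-1$ is a positive multiple of a Vandermonde determinant, and is positive. The Cauchy--Binet formula applied to \eqref{LDU} now writes any minor of $W$ as a sum of non-negative terms, at least one of which is positive.

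(ii) The term $s=0$ of \eqref{pos} is at least $(t)_{n_2}$, because $(t^{n+1})_{n_2}\ge(t)_{n_2}$ for $n\ge0$. For the upper bound use
\[
\qb{n_2'}{s}\frac1{(t)_{n_2-s}}=\qb{n_2}{s}\frac{(t^{n_2'-s+1})_s}{(t)_{n_2}}\le\qb{n_2}{s}\frac1{(t)_{n_2}},
\]
together with $n_1'+n_3=n_1+n_3'\ge n_1$ and $(t^{n_3+1})_{n_2-s}\le1$. Then
\[
(t)_{n_2}W\le\sum_s\qb{n_2}{s}t^{s(n_1+1)}(t^{n_1+1})_{n_2-s}=1
\]
by \eqref{std}. The lower bound is attained at $n_1=n_3=n_2'=0$. The upper bound is approached as $n_1,n_3\to\infty$ with $n_2,n_2'$ fixed.
\end{proof}

\section{Properties of the lattice weights}

\subsection{The weight of a configuration}

We follow Sect.~4 of \cite{MBS}. The lattice has vertices $(l,m,n)$ and is periodic in all three directions, with periods $L,M,N\ge2$. A \emph{configuration} assigns spins $i,j,k\in\mathbb Z_{\ge0}$ to the edges entering each vertex along the three axes. The outgoing spins are $i'=i_{l+1,m,n}$, $j'=j_{l,m+1,n}$ and $k'=k_{l,m,n+1}$, and $(i,j,k;i',j',k')$ must be allowed at every vertex. By \eqref{cons} and periodicity, each of the sums
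\[
J_l=\sum_n j,\quad K_l=\sum_m k,\qquad I_m=\sum_n i,\quad K_m=\sum_l k,\qquad I_n=\sum_m i,\quad J_n=\sum_l j
\]
depends only on the coordinate shown. The letter used as a subscript tells which family of planes is meant. Put
\[
\I=\sum_mI_m=\sum_nI_n,\qquad \J=\sum_lJ_l=\sum_nJ_n,\qquad \K=\sum_lK_l=\sum_mK_m,
\]
\[
U=U_1+U_2+U_3,\qquad U_1=\sum_lJ_lK_l,\quad U_2=\sum_mI_mK_m,\quad U_3=\sum_nI_nJ_n .
\]
For real $\mu$ and fugacities $u,v,w>0$ the partition functions of \cite{MBS} are
\begin{equation}\label{Zdef}
\Z_\I=\sum q^{\mu U}v^{\J}w^{\K}\prod_{l,m,n}q^{j}R_{i,j,k}^{i',j',k'},\qquad
\Z=\sum_{\I\ge0}u^{\I}\Z_\I,
\end{equation}
where the first sum runs over configurations with the given $\I$. By \eqref{W}, its summand equals
\begin{equation}\label{summand}
q^{\mu U-E}\,v^{\J}w^{\K}\prod_{l,m,n}W,\qquad E=\sum_{l,m,n}(ij+jk+i'k')\ge0 .
\end{equation}
At most $2L\I$ vertices have $i+i'>0$. Hence Theorem~\ref{T1} and \eqref{triv} give
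\begin{equation}\label{prodW}
\rho^{\nu}\le\prod_{l,m,n}W\le\rho^{-\nu},\qquad \rho=(t)_\infty,\quad \nu=\min(LMN,\,2L\I).
\end{equation}
It remains to compare $E$ with $U$.

To put the three directions on an equal footing, reverse the $m$-axis and write
\[
(a,b,c)=(i,j',k),\qquad (a',b',c')=(i',j,k').
\]
A prime on $a$, $b$ or $c$ now increases $l$, $m$ or $n$, respectively, by one. The sums $J_l,\dots,J_n$ keep their form with $a,b,c$ in place of $i,j,k$, and \eqref{cons} becomes
\[
a'-a=b'-b=c'-c=:d .
\]
A closed line of the lattice parallel to the $l$-axis will be called an \emph{$a$-line}, and similarly for $b$ and $c$. Summing $a'^2-a^2$ along an $a$-line gives
\begin{equation}\label{tele}
\sum da=-\tfrac12\sum d^2 ,
\end{equation}
and the same holds for $b$ on $b$-lines and $c$ on $c$-lines. Expanding $E=\sum(ab'+b'c+a'c')$ and using \eqref{tele}, we get
\begin{equation}\label{E}
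E=\sum_{l,m,n}(ab+bc+ca-d^2)=\sum_{l,m,n}\big(bc+a'(b+c)\big).
\end{equation}
The first expression shows that $E$, like $U$, is symmetric in the three directions.

Adding $1$ to all spins of the $a$-line at $(m,n)$ leaves $d$ unchanged and increases both $E$ and $U$ by $J_n+K_m$. The other directions are similar. (That $E-U$ depends only on $d$ was observed in \cite{MBS}.) Call a configuration \emph{$a$-reduced} if every $a$-line carries a zero spin, and define $b$- and $c$-reduced in the same way. To \emph{reduce} a line is to subtract its smallest spin from all its spins. We conclude that
\begin{equation}\label{red}
\text{for }\mu\ge1,\text{ reducing a line does not decrease }E-\mu U .
\end{equation}

\subsection{Diagonal configurations}

Large values of $E$ come from spins concentrated near a diagonal plane.

\begin{lemma}\label{L1}
Let $P\ge2$ and $p\ge1$ be integers, and let $pP=\sum_{l=1}^L\xi_l$ and $P=\sum_{m=1}^M\eta_m=\sum_{n=1}^N\zeta_n$ be decompositions into non-negative integers. There is a configuration with $\I=P$, $\J=\K=pP$ and
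\[
E\ge pP^2,\qquad U=\sum_l\xi_l^2+p\sum_m\eta_m^2+p\sum_n\zeta_n^2 .
\]
\end{lemma}

\begin{proof}
Start on the lattice of size $pP\times P\times P$. Let $a=b=c=1$ where $l+m+n\equiv0\pmod P$, and $a=b=c=0$ elsewhere. There are $pP^2$ vertices with $d=-1$ and as many with $d=1$, so $E=(3-2)pP^2$. Also $J_l=K_l=I_m=I_n=1$ and $K_m=J_n=p$.

Two adjacent planes, say $l=1,2$, can be \emph{merged}: add their $b$-spins, add their $c$-spins, and delete the $a$-spins between them. The result is again a configuration. The sums $J_l$ of the two planes add, as do the sums $K_l$, and all other plane sums are unchanged. By the second expression in \eqref{E}, $E$ changes by
\[
\sum_{m,n}\big(b_1c_2+b_2c_1+d_2(b_1+c_1)\big)=\sum_{m,n}(b_1c_2'+c_1b_2')\ge0 .
\]
One can also insert an empty plane, with $b=c=0$ and $a'=a$, without changing $E$ or the other plane sums. Now merge consecutive groups of $\xi_l$, $\eta_m$ and $\zeta_n$ planes in the three directions, inserting an empty plane for each zero part. This gives $J_l=K_l=\xi_l$, $I_m=\eta_m$, $K_m=p\eta_m$, $I_n=\zeta_n$ and $J_n=p\zeta_n$.
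\end{proof}

\subsection{Upper bounds}

Fix an $a$-line and number its vertices $1,\dots,L$, starting anywhere. Then $a_l'=a_1-\sum_{l'>l}d_{l'}$, and therefore
\begin{equation}\label{line}
\sum_l\big(b_lc_l+a_l'(b_l+c_l)\big)=J_nK_m+a_1(J_n+K_m)-\sum_{l<l'}\big(b_lc'_{l'}+c_lb'_{l'}\big).
\end{equation}
All terms of the last sum are non-negative. Analogous identities hold on $b$- and $c$-lines.

\begin{lemma}\label{L2}
If a configuration is both $b$-reduced and $c$-reduced, then
\begin{align}
E&\le\I\sum_l\min(J_l,K_l),\label{A}\\
2E&\le NU_2+MU_3 .\label{B}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{line} to the $b$-lines and $c$-lines, starting each at a zero spin:
\[
\sum_m\big(ac+b'(a+c)\big)\le I_nK_l,\qquad \sum_n\big(ab+c'(a+b)\big)\le I_mJ_l .
\]
Sum the first inequality over $n$ and the second over $m$. By \eqref{tele}, both left-hand sides become
\[
E_l=\sum_{m,n}\big(ab+bc+ca+da-\tfrac12d^2\big).
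\]
So $E_l\le\I\min(J_l,K_l)$. Since $\sum_lE_l=E$, this proves \eqref{A}.

Next, number the vertices of a $b$-line so that $b_1=b_{M+1}=0$. As $a'\ge0$, we have $b_m=b_{m+1}-d_m\le b_{m+1}+a_m$, and so $b_{m+1}\le a_{m+1}+\dots+a_M$. Hence $b_{m+1}+a_m+a_{m-1}\le I_n$ for $2\le m\le M$. Multiplying by $b_m$ and summing gives
\[
\sum_m(bb'+ab+ab')\le I_n\sum_m b .
\]
Sum this over all $b$-lines, and do the same for $c$-lines:
\[
\sum_{l,m,n}(bb'+ab+ab')\le MU_3,\qquad \sum_{l,m,n}(cc'+ac+ac')\le NU_2 .
\]
By \eqref{tele} and \eqref{E}, the two left-hand sides add up to
\[
\sum_{l,m,n}(b^2+c^2+2ab+2ac-2d^2)=2E+\sum_{l,m,n}(b-c)^2 .
\]
This proves \eqref{B}.
\end{proof}

\begin{lemma}\label{L3}
Every configuration satisfies
\begin{equation}\label{C}
E-U\le\min\big\{(L-1)U_1,\ (M-1)U_2,\ (N-1)U_3\big\}.
\end{equation}
If $\sigma=1/L+1/M+1/N\ge1$, then $E\le U$.
\end{lemma}

\begin{proof}
Sum \eqref{line} over $(m,n)$, starting all lines in the same plane:
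\begin{equation}\label{sumline}
E=\J\K+U_2+U_3-\sum_{l<l'}\sum_{m,n}\big(b_lc'_{l'}+c_lb'_{l'}\big).
\end{equation}
We use the formula for the intersection number of two flows on a torus,
\begin{equation}\label{inter}
\sum_{m,n}\big(b_lc'_{l'}-c_lb'_{l'}\big)=J_lK_{l'}-K_lJ_{l'} .
\end{equation}
To check it, note that $b_l'-b_l=c_l'-c_l$ provides a periodic function $h(m,n)$ with
\[
b_l=J_l/N+h(m,n+1)-h(m,n),\qquad c_l=K_l/M+h(m+1,n)-h(m,n).
\]
The constants give the right-hand side of \eqref{inter}. After summation by parts, the terms with $h$ give $\sum h\,(d_{l'}-d_{l'})=0$.

It follows that the inner sum in \eqref{sumline} is at least $|J_lK_{l'}-K_lJ_{l'}|$. Since $\J\K=\sum_{l,l'}J_lK_{l'}$, we obtain
\[
E-U\le\sum_{l<l'}2\min(J_lK_{l'},K_lJ_{l'})\le\sum_{l<l'}(J_lK_l+J_{l'}K_{l'})=(L-1)U_1 .
\]
Symmetry gives the rest of \eqref{C}.

For the last statement put $\hat a=\sum a\,e^{-2\mathrm i(\alpha l+\beta m+\gamma n)}$, and similarly for $b,c,d$. Here $\alpha,\beta,\gamma\in[0,\pi)$ are multiples of $\pi/L,\pi/M,\pi/N$, respectively. Then
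\[
\hat d=(e^{2\mathrm i\alpha}-1)\,\hat a=(e^{2\mathrm i\beta}-1)\,\hat b=(e^{2\mathrm i\gamma}-1)\,\hat c .
\]
Apply Parseval's identity to the first expression in \eqref{E}. If $\alpha\beta\gamma=0$, then $\hat d=0$, and $\hat a\overline{\hat b}$ vanishes unless $\alpha=\beta=0$. The modes with $\alpha=\beta=0$ contribute $(LM)^{-1}\sum_n(LI_n)(MJ_n)=U_3$ to $\sum ab$. The sums $\sum bc$ and $\sum ca$ give $U_1$ and $U_2$ in the same way. If $\alpha\beta\gamma\ne0$, then $\operatorname{Re}\hat a\overline{\hat b}=\frac14|\hat d|^2(1+\cot\alpha\cot\beta)$, and similarly for the other two pairs. Altogether,
\begin{equation}\label{four}
E-U=\frac1{4LMN}\sum_{\alpha\beta\gamma\neq0}\frac{\sin(\alpha+\beta+\gamma)}{\sin\alpha\,\sin\beta\,\sin\gamma}\,|\hat d|^2 .
\end{equation}
In this sum $\pi\sigma\le\alpha+\beta+\gamma\le3\pi-\pi\sigma$. For $\sigma\ge1$ no term is positive.
\end{proof}

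The signs in \eqref{four} are those of Brieskorn's signature formula for the singularity $x^L+y^M+z^N$ \cite{Br}, although we do not use this fact.

\section{Partition function}

\subsection{The restricted sum}

Put
\[
\kappa=\max\Big(0,\,1-\frac\mu M-\frac\mu N\Big),\qquad
\bar\kappa=\begin{cases}\kappa,&M=N,\\ 1,&M\ne N.\end{cases}
\]

\begin{theorem}\label{T2}
For every $\I\ge0$, the sum $\Z_\I$ converges if and only if $\mu\ge1$, $v<1$ and $w<1$. In that case
\begin{equation}\label{upper}
1\le\Z_\I\le\frac{\mathcal N\,\rho^{-\nu}\,q^{-\bar\kappa^2L\I^2/(4\mu)}}{(1-v)^{LN}(1-w)^{LM}},\qquad
\mathcal N=\min\big\{(MN)^{L\I},\,(\I+1)^{LMN}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Place the spin $\I$ on one $a$-line and zero elsewhere. This configuration has weight $1$.

Now add a constant spin $s$ on a $b$-line lying in another $n$-plane. Then $E=U=0$, so the weight is at least $\rho^\nu v^s$ by \eqref{summand} and \eqref{prodW}. Convergence thus requires $v<1$, and likewise $w<1$. If instead we add $s$ on a $b$-line and on a $c$-line of the same $l$-plane, then $E=U\ge s^2$. For $\mu<1$ the weight is at least $\rho^\nu q^{-(1-\mu)s^2}(vw)^s$, which is unbounded.

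Conversely, let $\mu\ge1$ and $v,w<1$. A $b$- and $c$-reduced configuration satisfies
\[
E-\mu U\le\bar\kappa E-\mu U_1 .
\]
This is trivial for $M\ne N$, and for $M=N$ it follows from \eqref{B} and $E\ge0$. Writing $s_l=\min(J_l,K_l)$ and using \eqref{A}, we find
\begin{equation}\label{ground}
E-\mu U\le\sum_l\big(\bar\kappa\,\I s_l-\mu s_l^2\big)\le\frac{\bar\kappa^2L\I^2}{4\mu}.
\end{equation}
By \eqref{red}, the final bound holds for all configurations.

The $a$-spins can be chosen in at most $\mathcal N$ ways. They determine $d$, and hence the $b$- and $c$-reduced configuration. It remains to add a non-negative constant on each of the $LN$ $b$-lines and $LM$ $c$-lines. Summing $v^\J w^\K$ over these constants gives at most $(1-v)^{-LN}(1-w)^{-LM}$. Together with \eqref{prodW} and \eqref{ground}, this proves \eqref{upper}.
\end{proof}

\subsection{The full sum}

Let $\mu_c=\mu_c(L,M,N)$ be the least number such that $E\le\mu_cU$ for all configurations. It is finite by \eqref{C}. It is at least $1$, since two crossing lines with constant spins have $E=U>0$.

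\begin{theorem}\label{T3}
The sum $\Z$ converges if and only if $\mu\ge\mu_c$ and $u,v,w<1$. If $\sigma\ge1$ or $L=M=N$, then
\begin{equation}\label{muc}
\mu_c=\max(1,1/\sigma).
\end{equation}
In all other cases $1/\sigma\le\mu_c\le1/\sigma+2/3$.
\end{theorem}

\begin{proof}
The conditions $u,v,w<1$ are necessary by Theorem~\ref{T2}. If $\mu<\mu_c$, take a configuration with $E>\mu U$ and multiply all its spins by $s$. By \eqref{summand} and \eqref{prodW}, the logarithm of its weight is $s^2(E-\mu U)\log q^{-1}+O(s)$, so $\Z$ diverges. If $\mu\ge\mu_c$, each term of $\Z$ is at most $\rho^{-LMN}u^\I v^\J w^\K$. The number of configurations with given $\I,\J,\K$ grows polynomially, so $\Z$ converges for $u,v,w<1$.

Lemma~\ref{L1} with $p=1$, $P=LMN$ and equal parts gives $E\ge P^2$ and $U=\sigma P^2$. Hence $\mu_c\ge1/\sigma$. If $\sigma\ge1$, then $\mu_c=1$ by Lemma~\ref{L3}.

Let $L=M=N\ge3$. A configuration reduced in all three directions satisfies \eqref{B} and its two permuted versions. Adding the three gives $6E\le2LU$. By \eqref{red} with $\mu=L/3$, the same inequality holds for all configurations. So $\mu_c=L/3$.

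Finally, put
\[
H(x,y,z)=\Big(\frac1x+\frac1y+\frac1z\Big)^{-1}=\min_{r_1+r_2+r_3=1}\big(xr_1^2+yr_2^2+zr_3^2\big).
\]
Divide the three inequalities in \eqref{C} by $L-1$, $M-1$ and $N-1$ and add them. This gives $\mu_c\le1+H(L-1,M-1,N-1)$. As a minimum of linear functions, $H$ is superadditive. Therefore $H(L-1,M-1,N-1)\le H(L,M,N)-H(1,1,1)=1/\sigma-1/3$.
\end{proof}

In particular, for $\mu=1$ and $u,v,w<1$ the full partition function exists precisely when $(L,M,N)$ is a permutation of one of the spherical or Euclidean triples
\[
(2,2,N),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5),\qquad(2,3,6),\quad(2,4,4),\quad(3,3,3).
\]

\section{Free energy}

The diagonal configurations saturate the upper bound \eqref{upper} to leading order.

\begin{theorem}\label{T4}
Let $\mu\ge1$ and $v,w<1$. There is a constant $C=C(q,\mu,v,w)$ such that, for all $L,M,N,\I\ge2$,
\begin{equation}\label{free}
\frac{\kappa^2}{4\mu}-\varepsilon\le\frac{\log\Z_\I}{L\I^2\log q^{-1}}\le\frac{\bar\kappa^2}{4\mu}+\varepsilon,\qquad
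\varepsilon=C\Big(\frac1{L^2}+\frac{\log(MN)}{\I}+\frac{M+N}{\I^2}\Big).
\end{equation}
Consequently, if $L,M,N\to\infty$ and $\I^2/(MN)\to\theta\in[0,\infty]$, then
\begin{equation}\label{limit}
\lim\frac{\log\Z_\I}{LMN}=\frac{\theta}{4\mu}\log q^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{upper}, with $\mathcal N\le(MN)^{L\I}$ and $\nu\le2L\I$.

For the lower bound put $P=\I$ and $p=\lfloor L\kappa/(2\mu)\rfloor\le L$. If $p=0$, then $\kappa^2/(4\mu)<\mu/L^2$, and $\Z_\I\ge1$ suffices. Otherwise apply Lemma~\ref{L1} with parts as nearly equal as possible. Then $\xi_l\le pP/L+1$, $\eta_m\le P/M+1$ and $\zeta_n\le P/N+1$, so that
\[
U\le P^2\Big(\frac{p^2}L+\frac pM+\frac pN\Big)+3pP .
\]
Hence
\[
E-\mu U\ge P^2\Big(p\kappa-\frac{\mu p^2}L\Big)-3\mu pP\ge P^2\Big(\frac{L\kappa^2}{4\mu}-\frac\mu L\Big)-3\mu LP .
\]
The weight of this one configuration is at least $q^{\mu U-E}(vw)^{LP}\rho^{2LP}$, which proves \eqref{free}.

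As $M,N\to\infty$, both $\kappa$ and $\bar\kappa$ tend to $1$. If $\theta>0$, then $\varepsilon\to0$ and \eqref{limit} follows. If $\theta=0$, it follows directly from \eqref{upper}.
\end{proof}

At a positive density, $\I\asymp MN$, we have $\theta=\infty$. On the cube $\log\Z_\I$ then grows like $L^5$ rather than $L^3$. Fixing $\J$ and $\K$ as well does not help: for $\I=\J=\K\asymp L^2$, Lemma~\ref{L1} with $p=1$ gives a single configuration whose weight has logarithm of order $L^4$.

The authors of \cite{MBS} anticipated that $\Z$ might need a damping factor depending on $\I$. We can identify the optimal Gaussian one.

\begin{corollary}
Let $\mu\ge1$, $u,v,w<1$ and $\lambda\in\mathbb R$. The sum $\sum_{\I\ge0}u^\I q^{\lambda L\I^2}\Z_\I$ converges on every lattice if and only if $\lambda\ge1/(4\mu)$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{upper}, with $\mathcal N\le(\I+1)^{LMN}$ and $\nu\le LMN$. If $\lambda<1/(4\mu)$, choose $L,M,N$ so large that $\kappa^2/(4\mu)-C/L^2>\lambda$. By \eqref{free}, the terms of the sum then tend to infinity with $\I$.
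\end{proof}

Since $\I$ is conserved, this factor multiplies each sector of the layer-to-layer transfer matrix by the scalar $q^{\lambda\I^2}$. It therefore preserves the commutativity of the transfer matrices.

\section{Conclusion}

We have shown that the non-negative solution of the tetrahedron equation found in \cite{MBS} is strictly totally positive in each block, and we have obtained optimal bounds on its entries. These bounds yield the exact domain of convergence of $\Z_\I$ and the free energy \eqref{limit}. They also show that, with periodic boundary conditions and fixed $q$ and $\mu$, the free energy per site is infinite at any positive density.

One question remains open. We expect the formula \eqref{muc} for $\mu_c$ to hold on all lattices, but have proved it only for $\sigma\ge1$ and for cubes. For the other shapes Theorem~\ref{T3} leaves a gap of at most $2/3$.

\end{document}
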